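\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newcommand\CC{\mathbf{C}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\FF{\mathbf{F}}
\newcommand\Aff{\mathbf{A}}
\newcommand\PP{\mathbf{P}}
\newcommand\KK{\mathcal{K}}
\newcommand\sF{\mathcal{F}}
\newcommand\BB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}{Theorem}

\begin{document}

\title{Trilinear shifted convolution sums and Rankin--Selberg central values beyond the Burgess exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a hypergeometric sum modulo a prime $q$. We obtain a power saving in $\sum_{n,m\leq N}\alpha(n)\beta(m)\gamma(n+m)K(n/(n+m))$ for arbitrary bounded coefficients and $q^{15/32+\eps}\leq N\leq q$. We use it to evaluate a first moment of Rankin--Selberg $L$-functions of conductor $q^4$ against long Dirichlet polynomials. It follows that
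$$L(1/2,f\times\pi)\ll q^{3/4-1/64+\eps}$$
for a fixed cusp form $f$ and a self-dual twisted newform $\pi$ of level $q^2$, provided that the negative central values in the family are not too large in mean square. This proviso holds if the family has no real zeros to the right of $1/2$. The Burgess exponent for this problem is $3/4$.
\end{abstract}

\section{Introduction}

A subconvex bound for an $L$-function of conductor $C$ is an estimate $L(1/2)\ll C^{\delta+\eps}$ with $\delta<1/4$. Two values of $\delta$ keep recurring: the exponent $3/16$ of Burgess \cite{Bur} and the Weyl exponent $1/6$. For twists of a fixed $\mathrm{GL}_2$ form by a character of large conductor, Bykovskii \cite{Byk} and Blomer and Harcos \cite{BH08} reached the Burgess exponent over $\QQ$. Up to a loss measured by the known approximation to the Ramanujan conjecture, this was extended to totally real fields in \cite{BH10}, and to all number fields by Maga \cite{Mag} and Wu \cite{Wu}. Yang \cite{Ya23} removed the loss. When the conductor is prime, these rather different arguments all stop at $3/16$. The Weyl exponent is known for self-dual $\mathrm{GL}_2$ twists and for Dirichlet $L$-functions, through a cubic moment of nonnegative central values \cite{CI,PY}.

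In this paper we study this barrier in degree four. Let $q$ be a large prime and $\chi$ a nontrivial character modulo $q$. Let $\varphi$ be a holomorphic cuspidal newform of even weight $k'$, level $q$ and nebentypus $\chi^2$. If $\chi$ is quadratic, we also allow $\varphi$ to have level $1$. Then
$$\pi=\varphi\otimes\ov\chi$$
is a newform of level $q^2$ and trivial nebentypus. The main example is the quadratic twist of a fixed form. Fix an even $k\geq12$, and let $\BB$ be the set of newforms of weight $k$, trivial nebentypus and level $1$ or $q$. For $g\in\BB$, the function $L(s,g\times\pi)$ has conductor $q^4$ and is real on the real axis. The convexity bound for its central value is $q^{1+\eps}$, and the Burgess exponent corresponds to $q^{3/4+\eps}$. With the harmonic weights $w_g$ of Section \ref{sec:petersson}, whose sum is $1+o(1)$, put
$$\nu=\Bigl(\sum_{g\in\BB}w_g\min\bigl(L(1/2,g\times\pi),0\bigr)^2\Bigr)^{1/2}.$$

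\begin{theo}\label{main}
Let $f\in\BB$ have level $1$. For any $\eps>0$,
$$L(1/2,f\times\pi)\ll_{f,k',\eps}q^{47/64+\eps}+\nu\,q^{11/16+\eps}.$$
In particular, if $L(1/2,g\times\pi)\geq-q^{3/64}$ for all $g\in\BB$, then $L(1/2,f\times\pi)\ll_{f,k',\eps} q^{3/4-1/64+\eps}$.
\end{theo}

Since $L(s,g\times\pi)>0$ for $s>1$, we have $\nu=0$ unless one of these functions vanishes somewhere in $(1/2,1]$. Nothing is assumed about non-real zeros. The limitations of the theorem should be stated plainly. We cannot prove the required bound on $\nu$, so the sub-Burgess estimate is conditional. We do not reach the Weyl exponent, and we treat only prime moduli over $\QQ$. The inequality in Theorem \ref{main} is unconditional, and so are Theorems \ref{trilinear} and \ref{moment} below.

Unconditional subconvexity for these $L$-functions is contained in the work of Michel and Venkatesh \cite{MV}. The recent uniform bounds of Humphries and Yang \cite{HY} and Yang \cite{Ya26} give $q^{29/30+\eps}$ here. The use of a first moment together with nonnegativity in the Rankin--Selberg setting goes back at least to Holowinsky and Templier \cite{HT}.

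The proof starts from an amplified first moment over $\BB$, the analogue of the moment in \cite{Byk,BH08}. Its reduction to shifted convolution sums follows Goldfeld and Zhang \cite{GZ} and Kowalski, Michel and VanderKam \cite{KMV}. For an amplifier of length $N^{1/2}$, the off-diagonal term is essentially
\begin{equation}\label{model}
\sum_{\ell\leq N}x_\ell\sum_{n\leq N}\lambda_\varphi(n)\,d(\ell-n)\,K(n/\ell),
\end{equation}
where $d$ is the divisor function and $K$ is a normalized character sum modulo $q$. Weil's bound $K\ll1$ leads exactly to the Burgess exponent, at $N=q^{1/2}$. To go further one needs cancellation in \eqref{model} although the variables are only about as long as $q^{1/2}$ and each of the three linear forms carries an arithmetic weight. Theorem \ref{trilinear} in Section \ref{sec:trilinear} provides such cancellation for arbitrary weights, and Theorem \ref{moment} in Section \ref{sec:moment} is the resulting asymptotic formula.

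We remove the weights by repeated use of Cauchy--Schwarz, as Bourgain and Chang \cite{BC} and Dong, Li and Sawin \cite{DLS} do for complete sums. Fourth moments of singular values are used for short bilinear forms by Blomer and Pascadi \cite{BP}. What remains is a five-dimensional sum, which we estimate with a stratification in the manner of Katz and Laumon \cite{KL} and Fouvry and Katz \cite{FK}. Two further points are needed. First, the Fourier transform of the relevant sheaf has full support, which gains one dimension in every exceptional stratum. Second, the kernel is homogeneous, so that the sum can be lengthened by dilations, somewhat as in Burgess's argument.

\subsection{Notation}

We write $e(x)=\exp(2\pi ix)$. A bar on a residue denotes its inverse to the evident modulus, a star restricts a sum to invertible residues, and $\tau(\chi)$ is the Gauss sum. The value of $\eps$ may change from line to line. Implied constants may depend on $\eps,k,k',f$ and on exponents called $A$ or $j$. In Section \ref{sec:sums} they are absolute. A quantity is \emph{negligible} if it is $O(q^{-A})$ for every $A$.

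\subsection{Trace functions}

Sheaves have coefficients in $\ov\QQ_2$, which we identify with $\CC$. Put $U_0=\PP^1\setminus\{0,1,\infty\}$ over $\FF_q$. A function $K$ on $U_0(\FF_q)$ is \emph{admissible} if it is the trace function of a lisse sheaf $\KK$ of rank $2$ on $U_0$ with the following properties: $\KK$ is tame and pure of weight $0$, its geometric monodromy group contains $\mathrm{SL}_2$, and its local monodromy at each of $0,1,\infty$ is non-scalar. Then $|K|\leq2$, and $\ov K$ is the trace function of the dual of $\KK$. We set
$$K(n,m)=K\Bigl(\frac n{n+m}\Bigr)\quad\text{if }q\nmid nm(n+m),\qquad K(n,m)=0\quad\text{otherwise}.$$

\section{Background on automorphic theory}

Hecke eigenvalues are normalized so that Deligne's bound reads $|\lambda(n)|\leq d(n)$.

\subsection{The Petersson formula}\label{sec:petersson}

Choose an orthogonal basis of $S_k(\Gamma_0(q))$ which consists of eigenforms of the Hecke operators $T_n$, $q\nmid n$, and contains the newforms of level $1$. In Petersson's formula \cite[Chapter 14]{IK}, collect the basis elements belonging to the same $g\in\BB$. This gives weights $w_g>0$ such that, for $q\nmid mn$,
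\begin{equation}\label{petersson}
\sum_{g\in\BB}w_g\lambda_g(m)\lambda_g(n)=\delta_{m,n}+2\pi i^{-k}\sum_{c\geq1}\frac{S(m,n;qc)}{qc}J_{k-1}\Bigl(\frac{4\pi\sqrt{mn}}{qc}\Bigr).
\end{equation}
As $\Gamma_0(q)$ has index $q+1$, we have $w_f\gg1/q$ for $f$ of level $1$.

\subsection{Voronoi summation and Bessel functions}

Let $F\in C_c^\infty(0,\infty)$ and $(b,C)=1$. If $q\mid C$, then \cite[Appendix A]{KMV}
\begin{equation}\label{voronoi}
\sum_n\lambda_\varphi(n)e\Bigl(\frac{bn}C\Bigr)F(n)=\frac{2\pi i^{k'}\ov\chi^2(b)}{C}\sum_n\lambda_\varphi(n)e\Bigl(-\frac{\ov bn}C\Bigr)\int_0^\infty F(x)J_{k'-1}\Bigl(\frac{4\pi\sqrt{nx}}C\Bigr)dx.
\end{equation}
If $q\nmid C$ and $D\in\{1,q\}$ is the level of $\varphi$, the same reference gives a formula of this shape with $C\sqrt D$ in place of $C$ in the leading factor and in the integral, and with other coefficients of absolute value $|\lambda_\varphi(n)|$.

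For a fixed order $\mu\geq1$ we have $J_\mu(x)\ll\min(x^\mu,x^{-1/2})$ and $J_\mu^{(j)}(x)\ll1$. If $F$ is supported on $x\asymp X$ and $x^jF^{(j)}(x)\ll Z^j$ for all $j\geq0$, where $Z\geq1$, then integration by parts gives
\begin{equation}\label{hankel}
\int_0^\infty F(x)J_\mu(\xi\sqrt x)\,dx\ll X\Bigl(\frac Z{\xi\sqrt X}\Bigr)^A\qquad(\xi>0).
\end{equation}

\subsection{The Rankin--Selberg convolution}

Let $g\in\BB$. The semisimplified parameter of $\pi$ at $q$ is $\mu\oplus\mu^{-1}$ with a tamely ramified quasicharacter $\mu$, and that of $g$ is unramified. Hence the local $L$-factor of $g\times\pi$ at $q$ is $1$, the conductor is $q^4$, and the local root number is $\epsilon(g_q\otimes\mu)\epsilon(g_q\otimes\mu^{-1})=1$. The archimedean root number is $i^{2\max(k,k')}=1$. The function
$$L(s,g\times\pi)=\sum_{q\nmid d}d^{-2s}\sum_n\lambda_g(n)\lambda_\varphi(n)\ov\chi(n)n^{-s}$$
is entire. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} therefore reads
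\begin{equation}\label{afe}
L(1/2,g\times\pi)=2\sum_{q\nmid d}\sum_n\frac{\lambda_g(n)\lambda_\varphi(n)\ov\chi(n)}{d\sqrt n}V\Bigl(\frac{d^2n}{q^2}\Bigr),
\end{equation}
where $V$ depends only on $k,k'$ and satisfies $y^jV^{(j)}(y)\ll(1+y)^{-A}$.

\section{Character sums}\label{sec:sums}

\subsection{A hypergeometric sum}

\begin{lemm}\label{hyp}
For nontrivial $\chi$, the function
$$K_\chi(t)=q^{-1/2}\sum_{v\bmod q}\chi(v(1-v))\ov\chi(1-tv)$$
is admissible.
\end{lemm}
\begin{proof}
Consider Katz's hypergeometric sheaf attached to the disjoint lists of characters $(1,\ov\chi^2)$ and $(\ov\chi,\ov\chi)$. Up to sign, its trace function is \cite[Section 8.2]{Ka90}
$$\sum_{\substack{x_1,x_2,y_1,y_2\in\FF_q^\times\\x_1x_2=ty_1y_2}}\ov\chi^2(x_2)\chi(y_1y_2)e\Bigl(\frac{x_1+x_2-y_1-y_2}q\Bigr).$$
Put $x_1=tvy_1$ and $x_2=y_2/v$. The sums over $y_1,y_2$ are then Gauss sums, and we get
$$\tau(\chi)\tau(\ov\chi)\sum_v\ov\chi(tv-1)\chi(v(1-v))=q^{3/2}K_\chi(t).$$
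By \cite[Theorem 8.4.2]{Ka90}, the sheaf is lisse of rank $2$ on $U_0$, tame, geometrically irreducible and pure of weight $3$. At $0$ and at $\infty$, its local monodromy has one Jordan block for each distinct character in the corresponding list, so it is non-scalar. At $1$ it is a pseudoreflection, whose determinant is trivial because the two lists have the same product. An irreducible algebraic subgroup of $\mathrm{GL}_2$ with a nontrivial unipotent element contains $\mathrm{SL}_2$. A geometrically constant twist adjusts the sign and the weight.
\end{proof}

\subsection{An irreducibility criterion}

For the rest of this section, $K$ is any admissible function.

\begin{lemm}\label{goursat}
Let $X$ be a dense open subset of a smooth, geometrically connected variety $\ov X$. Let $f_1,\dots,f_r:X\to U_0$ be dominant, with geometrically connected generic fibres. Assume that for all $i\neq j$ there is a prime divisor of $\ov X$ along which one of $f_i^*\KK$, $f_j^*\KK$ is unramified and the other has non-scalar inertia. Then $\bigotimes_if_i^*\KK$ is geometrically irreducible. The same holds if some factors are replaced by their duals.
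\end{lemm}
\begin{proof}
Let $G\subseteq\mathrm{PGL}_2^r$ be the projective image of the joint geometric monodromy group. Each $f_i$ is surjective on geometric fundamental groups, so $G$ maps onto each factor. The image of $G$ in any pair of factors contains an element which is trivial in exactly one coordinate. By Goursat's lemma, this image is $\mathrm{PGL}_2^2$. Ribet's lemma now gives $G=\mathrm{PGL}_2^r$ (compare \cite[Section 1.8]{Ka90}). This group preserves no nonzero proper subspace of the tensor product.
\end{proof}

\subsection{A five-dimensional sum}

Put $G_h(n,m)=K(n,m)\ov{K(n+h,m-h)}$, and for $x=(h,n_1,n_2,m_1,m_2)$ let
\begin{equation}\label{defPhi}
\Phi(x)=G_h(n_1,m_1)\ov{G_h(n_1,m_2)}\,\ov{G_h(n_2,m_1)}G_h(n_2,m_2).
\end{equation}
Fix a Schwartz function $w\geq0$ such that $w\geq1$ on $[-2,2]$ and $\widehat w$ is supported in $[-1/2,1/2]$. Let $W(x)$ be the product of the values of $w$ at the five coordinates of $x$.

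\begin{prop}\label{cube}
For $1\leq M\leq q$,
$$S(M):=\sum_{x\in\ZZ^5}W(x/M)\Phi(x)\ll q^{5/2}+M^4.$$
\end{prop}

The eight values of $K$ in \eqref{defPhi} correspond to the eight triples of linear forms
$$(n_i,\ m_j,\ n_i+m_j),\qquad(n_i+h,\ m_j-h,\ n_i+m_j)\qquad(i,j\in\{1,2\}).$$
Twelve forms occur. No two are proportional, and their only common zero is the origin. Let $\iota:U\hookrightarrow\Aff^5$ be the complement of the twelve hyperplanes. Then $\Phi$ vanishes outside $U$. On $U$ it is the trace function of a lisse sheaf $\sF$ of weight $0$, a tensor product of eight pullbacks of $\KK$ or its dual. Each factor has non-scalar inertia along the three hyperplanes of its triple and is unramified along the other nine. Hence $\sF$ is ramified along all twelve hyperplanes, and it is geometrically irreducible by Lemma \ref{goursat}. Moreover, $\sF$ is the pullback of a sheaf $\ov\sF$ on $\ov U=U/\mathbf G_m\subset\PP^4$.

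Let $\mathcal P=\iota_{!*}\sF[5]$, and let $\mathcal Q$ be its Fourier transform. These are geometrically simple perverse sheaves, pure of weights $5$ and $10$ respectively \cite{BBD,KL}.

\begin{lemm}\label{support}
The support of $\mathcal Q$ is the whole dual space.
\end{lemm}
\begin{proof}
We work over $\ov\FF_q$. Call the nonempty intersections of the twelve hyperplanes in $\PP^4$ \emph{flats}. Every flat contains one of dimension $0$. Let $e_1,\dots,e_r$ be vectors representing the flats of dimension $0$, and let $\Omega$ be the set of $\xi$ with $\xi\cdot e_i\neq0$ for all $i$.

We first show that the Fourier transform of $\iota_!\sF$ has lisse cohomology sheaves on $\Omega$. View $U$ as the tautological line bundle over $\ov U$ with its zero section removed. The zero section contributes a constant complex. After integrating along the fibres, the whole bundle contributes, up to shift and twist, the family of complexes
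\begin{equation}\label{radon}
R\Gamma_c(\ov U\cap H_\xi,\ov\sF),\qquad H_\xi=\{\xi\cdot x=0\}\subset\PP^4.
\end{equation}
Blow up the flats in order of increasing dimension. This yields a smooth compactification of $\ov U$ whose boundary has normal crossings. For $\xi\in\Omega$, the hyperplane $H_\xi$ contains no flat, so it is transversal to every flat. The inverse images of the $H_\xi$ thus form a smooth proper family over $\Omega$, in which the boundary is a relative normal crossings divisor. The sheaf $\ov\sF$ is tame along this divisor, since it is built from pullbacks of a tame sheaf on a curve. Therefore \eqref{radon} has lisse cohomology on $\Omega$ \cite[Section 4.7]{Ka80}, as claimed.

As $\iota$ is affine, $\iota_!\sF[5]$ is perverse, and $\mathcal P$ is a quotient of it. The Fourier transform is exact on perverse sheaves. So $\mathcal Q|_\Omega$ is a perverse quotient of a shifted lisse sheaf, and hence is itself a shifted lisse sheaf. Suppose that the support of $\mathcal Q$ is a proper subvariety. Then $\mathcal Q|_\Omega=0$, and the support, being irreducible, lies in one hyperplane $e_i^\perp$. By Fourier inversion, $\mathcal P$ is pulled back from $\Aff^5/\langle e_i\rangle$. The divisor along which $\mathcal P$ is ramified is then invariant under translation by the line $\langle e_i\rangle$. This forces $e_i$ to lie in all twelve hyperplanes, a contradiction.
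\end{proof}

\begin{lemm}\label{complete}
We have $\sum_{x\in\FF_q^5}\Phi(x)\ll q^4$.
\end{lemm}
\begin{proof}
The sum equals
$$\sum_{h,m_1,m_2}\Bigl|\sum_nG_h(n,m_1)\ov{G_h(n,m_2)}\Bigr|^2.$$
The $O(q^2)$ triples for which $0,h,m_1,m_2$ are not distinct contribute $O(q^4)$. For the other triples, the inner summand comes from four pullbacks of $\KK$ or its dual by M\"obius maps. Their singular sets $\{0,-m_j,\infty\}$ and $\{-h,-m_j,\infty\}$, $j=1,2$, are pairwise different. The tensor product is tame of rank $16$, and geometrically irreducible by Lemma \ref{goursat}. By Deligne's theorem \cite{Del}, the inner sum is $O(q^{1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cube}]
Let $\Psi$ be the trace function of $\mathcal P$, with the sign chosen so that $\Psi=\Phi$ on $U$. Then $\widehat\Psi(\xi)=\sum_x\Psi(x)e(\xi\cdot x/q)$ is, up to sign, the trace function of $\mathcal Q$.

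Uniformity in $q$ comes from the complexity of \cite[Sections 6 and 7]{SFFK}. It is bounded for a tame sheaf of rank $2$ on $U_0$. It stays bounded under pullback by maps of bounded degree, duals, tensor products, intermediate extension and Fourier transform. A complex of bounded complexity has stalks of bounded dimension, and its cohomology sheaves are lisse on the pieces of a stratification with $O(1)$ strata of degree $O(1)$. All this applies to $\mathcal P$ and $\mathcal Q$.

For $s\geq1$, let $B_s$ and $X_s$ be the closures of the supports of $\mathcal H^{s-5}(\mathcal P)$ and $\mathcal H^{s-5}(\mathcal Q)$. They have degree $O(1)$. Both $\mathcal P$ and $\mathcal Q$ are simple with full support, the latter by Lemma \ref{support}. So they are intermediate extensions from a dense open set, and
$$\dim B_s\leq4-s,\qquad\dim X_s\leq4-s.$$
Purity now gives
\begin{equation}\label{strata}
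\Psi(x)\ll1+\sum_{s=1}^4q^{s/2}1_{B_s}(x),\qquad\widehat\Psi(\xi)\ll q^{5/2}+\sum_{s=1}^4q^{(5+s)/2}1_{X_s}(\xi).
\end{equation}
The finite set $X_4$ is stable under multiplication by $\ov\FF_q^\times$, because $\sF$ is invariant under scaling. Hence $X_4\subseteq\{0\}$. At the origin, Lemma \ref{complete} and the first bound in \eqref{strata} give $\widehat\Psi(0)\ll q^4$.

By the Schwartz--Zippel bound, a subvariety of dimension $e$ and degree $O(1)$ has $O(H^e)$ points in any box of side $H$, $1\leq H\leq q$. Cover $\ZZ^5$ by boxes of side $M$. We see that replacing $\Phi$ by $\Psi$ in $S(M)$ costs
$$\ll M^4+\sum_{s=1}^4q^{s/2}M^{4-s}\ll M^4+q^2.$$
Put $H=q/M$. By Poisson summation and \eqref{strata},
\begin{align*}
\sum_xW(x/M)\Psi(x)&\ll H^{-5}\sum_{\|\xi\|_\infty\leq H/2}|\widehat\Psi(\xi)|\ll q^{5/2}+\sum_{s=1}^3q^{(5+s)/2}H^{-1-s}+q^4H^{-5}\\
&=q^{5/2}+qM^2+q^{1/2}M^3+M^4+q^{-1}M^5.
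\end{align*}
Each term is $O(q^{5/2}+M^4)$.
\end{proof}

\section{Trilinear shifted convolution sums}\label{sec:trilinear}

\begin{theo}\label{trilinear}
Let $K$ be admissible and $1\leq N\leq q$. Let $\alpha,\beta,\gamma:\ZZ\to\CC$, with $\alpha$ and $\beta$ supported in $[-N,N]$. Then
$$\sum_{n,m}\alpha(n)\beta(m)\gamma(n+m)K(n,m)\ll_\eps q^\eps\|\alpha\|_2\|\beta\|_\infty\|\gamma\|_2\,N^{1/2}\bigl(q^{15/64}+N^{3/8}\bigr).$$
\end{theo}

For bounded coefficients this is $q^\eps(N^{3/2}q^{15/64}+N^{15/8})$, which saves a power of $q$ over the trivial bound $N^2$ once $N\geq q^{15/32+\delta}$ with $\delta>0$.

\begin{proof}
Call the sum $T$, and normalize so that $\|\alpha\|_2=\|\beta\|_\infty=\|\gamma\|_2=1$. Put $\alpha_h(n)=\alpha(n)\ov{\alpha(n+h)}$ and $\beta_h(m)=\beta(m)\ov{\beta(m-h)}$. Cauchy--Schwarz in the variable $n+m$ gives
$$|T|^2\leq\sum_{|h|\leq2N}\sum_{n,m}\alpha_h(n)\beta_h(m)G_h(n,m).$$
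The term $h=0$ is $O(N)$. Let $\sigma_h$ be the operator norm of the matrix $(G_h(n,m))_{|n|,|m|\leq N}$. Since $\|\beta_h\|_2\ll N^{1/2}$ and $\sum_h\|\alpha_h\|_2^2=1$, H\"older's inequality shows that
\begin{equation}\label{holder}
|T|^2\ll N+N^{3/4}\Bigl(\sum_{0<|h|\leq2N}\sigma_h^4\Bigr)^{1/4}.
\end{equation}

Let $E=\max(1,\lfloor q^{5/8}/N\rfloor)$ and $M=EN$, so that $M\asymp\max(N,q^{5/8})$ and $M\leq q$. For $h\in\ZZ$, let $\mathbf G_h$ be the Hilbert--Schmidt operator on $\ell^2(\ZZ)$ with entries
$$w(n/M)^{1/2}w(m/M)^{1/2}G_h(n,m).$$
By \eqref{defPhi},
$$S(M)=\sum_hw(h/M)\operatorname{tr}\bigl((\mathbf G_h\mathbf G_h^*)^2\bigr)\geq\sum_{|h|\leq2M}\|\mathbf G_h\|^4.$$
For $1\leq a\leq E$, homogeneity gives $G_{ah}(an,am)=G_h(n,m)$. Restrict $\mathbf G_{ah}$ to the rows $an$ and the columns $am$ with $|n|,|m|\leq N$. The weights are at least $1$ there, so $\|\mathbf G_{ah}\|\geq\sigma_h$. A nonzero integer of size at most $2M$ has $O(q^\eps)$ representations as $ah$. Averaging over $a$ and applying Proposition \ref{cube}, we obtain
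$$\sum_{0<|h|\leq2N}\sigma_h^4\ll\frac{q^\eps S(M)}E\ll q^\eps N\Bigl(\frac{q^{5/2}}M+M^3\Bigr)\ll q^\eps N\bigl(q^{15/8}+N^3\bigr).$$
Insert this into \eqref{holder}.
\end{proof}

\section{The twisted first moment}\label{sec:moment}

For $1\leq\ell<q$, set
$$\mathcal M(\ell)=\sum_{g\in\BB}w_g\lambda_g(\ell)L(1/2,g\times\pi),\qquad
\mathcal D(\ell)=\frac{2\lambda_\varphi(\ell)\ov\chi(\ell)}{\sqrt\ell}\sum_{q\nmid d}\frac1dV\Bigl(\frac{d^2\ell}{q^2}\Bigr).$$
Note that $\mathcal D(\ell)\ll q^\eps\ell^{-1/2}$.

\begin{theo}\label{moment}
For $1\leq N\leq q^{5/8}$ and any complex numbers $|x_\ell|\leq1$,
$$\sum_{\ell\leq N}x_\ell\mathcal M(\ell)=\sum_{\ell\leq N}x_\ell\mathcal D(\ell)+O\bigl(Nq^{-17/64+\eps}\bigr).$$
\end{theo}

With the trivial bound in place of Theorem \ref{trilinear}, the error term would be $N^{3/2}q^{-1/2+\eps}$. The proof occupies the rest of this section.

\subsection{Dissection of the off-diagonal contribution}

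By \eqref{petersson} and \eqref{afe}, $\mathcal M(\ell)=\mathcal D(\ell)+\mathcal O(\ell)$, where
$$\mathcal O(\ell)=4\pi i^{-k}\sum_{q\nmid d}\sum_{c}\frac1{qcd}\sum_n\frac{\lambda_\varphi(n)\ov\chi(n)}{\sqrt n}S(n,\ell;qc)V\Bigl(\frac{d^2n}{q^2}\Bigr)J_{k-1}\Bigl(\frac{4\pi\sqrt{n\ell}}{qc}\Bigr).$$
With a smooth partition of unity, write $V=\sum_YV_Y$. Here $Y$ runs over $2^\ZZ$, the function $V_Y$ is supported in $[Y/2,2Y]$, and $y^jV_Y^{(j)}(y)\ll(1+Y)^{-A}$. For $R=1,2,4,\dots$, let $\mathcal O_{Y,R}(\ell)$ be the part of $\mathcal O(\ell)$ with $V_Y$ in place of $V$ and with $R\leq cd<2R$. Put
$$P=R/\sqrt Y.$$
In this part the argument of the Bessel function is $\asymp\sqrt\ell/P$. Since $k\geq12$, the trivial bound for Kloosterman sums gives
$$\mathcal O_{Y,R}(\ell)\ll q^{1+\eps}YP(1+Y)^{-A}\min(1,\sqrt\ell/P)^{11}.$$
Thus the terms with $Y>q^\eps$ are negligible. As $\sqrt\ell\leq q^{5/16}$, the terms with $P>q^{49/100}$ contribute $O(q^{-2/5})$ for each $\ell$, which is acceptable. There remain $O(\log^2q)$ pairs $(Y,R)$, with
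\begin{equation}\label{ranges}
Y\leq q^\eps,\qquad P\leq q^{49/100}.
\end{equation}
Fix one of them. Then $cd<q$, so that $q\nmid cd$ automatically.

\subsection{Reduction to shifted convolution sums}

Fix $c,d$, and put
$$F(x)=x^{-1/2}V_Y(d^2x/q^2)J_{k-1}\bigl(4\pi\sqrt{x\ell}/(qc)\bigr).$$
We have $S(n,\ell;qc)=S(n,\ell\ov q^2;c)S(n,\ell\ov c^2;q)$. Fourier expansion modulo $q$ then gives
$$\ov\chi(n)S(n,\ell;qc)=\sideset{}{^*}\sum_{a\bmod c}\ \sum_{b\bmod q}e\Bigl(\frac{\ell\,\ov{aq^2}}c\Bigr)\kappa(b)\,e\Bigl(\frac{n(aq+bc)}{qc}\Bigr),$$
where
$$\kappa(b)=\frac{\tau(\ov\chi)}q\sideset{}{^*}\sum_{x\bmod q}\chi(x-b)e\Bigl(\frac{\ell\,\ov{c^2x}}q\Bigr).$$

For $b=0$ we apply Voronoi summation to the modulus $c$. The function $F$ is supported on $x\asymp X=(qc/P)^2$, and \eqref{hankel} applies to $X^{1/2}F$ with $Z=1+\sqrt\ell/P$ and $\xi\gg\sqrt n/(c\sqrt q)$. By \eqref{ranges},
$$\frac Z{\xi\sqrt X}\ll\frac{P+\sqrt\ell}{\sqrt{nq}}\ll\frac{q^{-1/100}}{\sqrt n},$$
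so this term is negligible.

For $b\neq0$ we apply \eqref{voronoi} with $C=qc$. The sum over $a$ becomes the Ramanujan sum $S(\ell-n,0;c)$, and the sum over $b$ becomes
$$\mathcal C(n,\ell)=\sideset{}{^*}\sum_{b\bmod q}\kappa(b)\ov\chi^2(bc)e\Bigl(-\frac{n\,\ov{bc^2}}q\Bigr).$$
Insert the definition of $\kappa$, and replace $x$ by $\ov{c^2x}$ and $b$ by $\ov{c^2xv}$. This gives
$$\mathcal C(n,\ell)=\frac{\tau(\ov\chi)}q\sideset{}{^*}\sum_{x,v}\chi(xv(v-1))e\Bigl(\frac{x(\ell-nv)}q\Bigr)=\sum_v\chi(v(1-v))\ov\chi(\ell-nv).$$
In particular, $\mathcal C(n,\ell)$ does not depend on $c$. We have $|\mathcal C(\ell,\ell)|=1$, and
\begin{equation}\label{CK}
\mathcal C(n,\ell)=q^{1/2}\ov\chi(\ell)K_\chi(n,\ell-n)\qquad\text{if }q\nmid n(\ell-n).
\end{equation}

Put $r=cd$ and substitute $x=q^2c^2u$. The integral in \eqref{voronoi} becomes
$$qc\int_0^\infty V_Y(r^2u)J_{k-1}(4\pi\sqrt{\ell u})J_{k'-1}(4\pi\sqrt{nu})\frac{du}{\sqrt u}.$$
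Here $u\asymp P^{-2}$. By \eqref{hankel}, we may restrict $n$ to
$$n\leq N_P:=q^\eps(N+P^2)$$
with a negligible error, and $N_P<q$ by \eqref{ranges}. For fixed $r$, the only remaining dependence on $c$ is in the Ramanujan sum, and $\sum_{c\mid r}S(m,0;c)=r1_{r\mid m}$. So, up to a negligible error,
\begin{equation}\label{shifted}
\mathcal O_{Y,R}(\ell)=\frac{8\pi^2i^{k'-k}}q\int_{u\asymp P^{-2}}\sum_{n\leq N_P}\lambda_\varphi(n)\mathcal C(n,\ell)\beta_u(\ell-n)J_{k-1}(4\pi\sqrt{\ell u})J_{k'-1}(4\pi\sqrt{nu})\frac{du}{\sqrt u},
\end{equation}
where
$$\beta_u(m)=\sum_{\substack{R\leq r<2R\\r\mid m}}V_Y(r^2u).$$

\subsection{Proof of Theorem \ref{moment}}

The term $n=\ell$ in \eqref{shifted} is $\ll q^{-1+\eps}R/P\ll q^{-1+\eps}$, which is acceptable. We may therefore redefine $\beta_u(m)$ to be $0$ unless $0<|m|\leq N_P$. Then $\|\beta_u\|_\infty\ll q^\eps$. Define
$$\alpha_u(n)=\lambda_\varphi(n)J_{k'-1}(4\pi\sqrt{nu})\quad(1\leq n\leq N_P),\qquad
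\gamma_u(\ell)=x_\ell\ov\chi(\ell)J_{k-1}(4\pi\sqrt{\ell u})\quad(1\leq\ell\leq N),$$
and extend both by zero. By \eqref{CK}, Lemma \ref{hyp} and Theorem \ref{trilinear}, the remaining part of $\sum_\ell x_\ell\mathcal O_{Y,R}(\ell)$ is
\begin{equation}\label{piece}
\ll q^{-1/2+\eps}P^{-1}N_P^{1/2}\bigl(q^{15/64}+N_P^{3/8}\bigr)\sup_{u\asymp P^{-2}}\|\alpha_u\|_2\|\gamma_u\|_2.
\end{equation}
The bounds for Bessel functions give
$$\|\alpha_u\|_2^2\ll q^\eps PN_P^{1/2},\qquad\|\gamma_u\|_2^2\ll\min\bigl(PN^{1/2},\,N(N^{1/2}/P)^{22}\bigr).$$
Recall that $N^{3/8}\leq q^{15/64}$. If $P\leq N^{1/2}$, then $N_P\ll q^\eps N$, and \eqref{piece} is $\ll Nq^{-17/64+\eps}$. If $P=ZN^{1/2}$ with $Z>1$, then $N_P\ll q^\eps Z^2N$, and \eqref{piece} is
$$\ll Nq^{-17/64+\eps}Z^{1+3/4-11}\ll Nq^{-17/64+\eps}.$$
Summing over the pairs $(Y,R)$ completes the proof.\qed

\section{A bound beyond the Burgess exponent}

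\subsection{The amplification method}

We use an amplifier in the style of Duke, Friedlander and Iwaniec \cite{DFI}. Let $L=q^{5/16}$, let $p,p_1,p_2$ run over the primes in $(L/2,L]$, and put
$$\mathcal A(g)=\Bigl(\sum_p\lambda_f(p)\lambda_g(p)\Bigr)^2=\sum_p\lambda_f(p)^2+\sum_{p_1,p_2}\lambda_f(p_1)\lambda_f(p_2)\lambda_g(p_1p_2).$$
Thus $\mathcal A(g)\geq0$ and $\mathcal A(g)=\sum_{\ell\leq L^2}y_\ell\lambda_g(\ell)$, where $y_1\ll L$ and $y_\ell\ll1$ for $\ell>1$. The prime number theorem for $L(s,f\times f)$ gives $\mathcal A(f)\gg L^2/\log^2L$.

Apply Theorem \ref{moment} with $N=1$ to the term $\ell=1$, and with $N=L^2$ to the others. We get
\begin{equation}\label{amplified}
\sum_{g\in\BB}w_g\mathcal A(g)L(1/2,g\times\pi)\ll q^\eps\bigl(L+L^2q^{-17/64}\bigr).
\end{equation}
Also, by \eqref{petersson} and trivial estimates,
\begin{equation}\label{ampsquare}
\sum_{g\in\BB}w_g\mathcal A(g)^2\ll\sum_\ell|y_\ell|^2+\Bigl(\sum_\ell|y_\ell|\Bigr)^2(L^2/q)^{11}\ll L^2.
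\end{equation}

\subsection{Proof of Theorem \ref{main}}

By Cauchy--Schwarz and \eqref{ampsquare}, the negative terms on the left of \eqref{amplified} add up to $O(\nu L)$. Hence
$$\sum_{g\in\BB}w_g\mathcal A(g)\,|L(1/2,g\times\pi)|\ll q^\eps\bigl(L+L^2q^{-17/64}\bigr)+\nu L.$$
Keep only the term $g=f$. Since $w_f\mathcal A(f)\gg L^2q^{-1-\eps}$, we conclude that
$$L(1/2,f\times\pi)\ll q^{1+\eps}\Bigl(q^{-17/64}+\frac{1+\nu}L\Bigr)\ll q^{47/64+\eps}+\nu\,q^{11/16+\eps}.$$
Finally, \eqref{petersson} gives $\sum_gw_g\ll1$. So if every central value is at least $-q^{3/64}$, then $\nu\ll q^{3/64}$, and the second term is absorbed by the first.\qed

\end{document}
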